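\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bT}{\mathbf T}\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
\newcommand{\bM}{\mathbf M_\zeta}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}
\newcommand{\fB}{\mathfrak B}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fC}{\mathfrak C}\newcommand{\fD}{\mathfrak D}
\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Beyond regular dilations]{Dilation theory beyond regular dilations for
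commuting sequences of $C_{\cdot0}$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dan and Guo determined when the regular dilation of a doubly commuting sequence
$(T_n)$ of $C_{\cdot0}$-contractions is a direct sum of M\"obius transforms of the
coordinate shifts on the Hardy space in infinitely many variables. In this paper we
allow arbitrary dilations. If $\limsup\|T_n\|<1$, then the sequence dilates to such a
direct sum if and only if every set $\{T_n^*x:n\in\N\}$ is relatively compact, and it
dilates to the coordinate shifts themselves if and only if $T_n^*\to0$ strongly. No
weaker bound on the norms suffices. We also remove double commutativity from the
theorem of Dan and Guo: their norm identity still characterizes the model, but their
spanning condition does not.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A contraction $T$ is of class $C_{\cdot0}$ when the powers of $T^*$ tend strongly to
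zero. By the model theory of Sz.-Nagy and Foias \cite{SNFBK}, these operators are the
compressions of vector-valued Hardy shifts to co-invariant subspaces. Finite doubly
commuting tuples have the same kind of model over the polydisc \cite{BNS}.

H. Dan and K. Guo \cite{DG} asked which infinite sequences dilate to the coordinate
shifts in infinitely many variables. They treated regular dilations of doubly
commuting sequences. Their main theorem \cite[Theorem 1.3]{DG} decides when the
minimal regular isometric dilation is a direct sum of M\"obius transforms of the
shifts, and \cite[Corollary 1.4]{DG} decides when it consists of the shifts
themselves. Recently B. K. Das and S. Rastogi \cite{DR} extended the norm identity of
that corollary to commuting sequences, and so described all quotient modules of the
Hardy module.

Both papers concern coextensions. A general dilation realizes the space as the
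orthogonal difference of two submodules. Passing to the minimal part does not reduce
this problem to the earlier one, because the shifts restricted to a submodule are
usually not doubly commuting. Function theory suggests that the answers should differ:
$H^2$ of the infinite polydisc has bounded evaluations only at points of $l^2$, while
functions in $H^\infty$ extend to the unit ball of $c_0$ \cite{CG}. We show that for
general dilations, summability is replaced by convergence to zero or by compactness.

\subsection{Statements of the main results}
Hilbert spaces are separable, and the notation follows \cite{DG}. Multi-indices
$\alpha,\beta$ are finitely supported. A commuting sequence $\bW$ on $\cL$ is a
\emph{dilation} of a commuting sequence $\bT$ on $\cH$ if there is an isometry
$J:\cH\to\cL$ with
\[ \bT^\alpha=J^*\bW^\alpha J\quad\text{for all }\alpha . \]
It is a \emph{coextension} if moreover $JT_n^*=W_n^*J$ for all $n$. Both relations
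are transitive, and we often identify $\cH$ with $J\cH$.

Let $\bM$ be the sequence of coordinate shifts on $H^2_\cE(\D_2^\infty)$, where
$\D_2^\infty=\D^\infty\cap l^2$. Put $\varphi_a(z)=(a-z)/(1-\bar az)$ and
$\Phi_\lambda(\bT)=(\varphi_{\lambda_n}(T_n))_n$ for $\lambda\in\D^\infty$. We use two
classes of models, taken up to unitary equivalence and with arbitrary $\cE$:
\begin{itemize}
\item $\fB$ consists of the sequences $\bM$ (Beurling type);
\item $\fQ$ consists of the countable direct sums of sequences $\Phi_\lambda(\bM)$,
with $\lambda$ depending on the summand (sums of quasi-Beurling type).
\end{itemize}
Changing the signs of variables is a unitary operation, so $\fB\subseteq\fQ$.

The classes of doubly commuting sequences of $C_{\cdot0}$-contractions and of pure
isometries are $\mathcal{DC}$ and $\mathcal{DP}$. The larger class $\mathcal{BC}$
consists of the commuting sequences of $C_{\cdot0}$-contractions satisfying Brehmer's
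condition
\[ \Delta_F(\bT)=\sum_{G\subseteq F}(-1)^{|G|}T_GT_G^*\ge0
\quad\text{for all finite }F\subseteq\N,\qquad T_G=\prod_{n\in G}T_n . \]
For $\bT\in\mathcal{BC}$, the operators $\Delta_{\{1,\dots,n\}}(\Phi_\lambda(\bT))$
decrease to a positive operator $D_{\Phi_\lambda(\bT)^*}^2$ (see Subsection 2.1). The
closure of its range is $\fD_{\Phi_\lambda(\bT)^*}$. In this notation,
\cite[Theorem 1.3]{DG} says that $\bT\in\mathcal{DC}$ has a coextension in $\fQ$ if
and only if a norm identity holds, and also if and only if
\begin{equation}\label{span}
\bigvee_{\lambda\in\D^\infty}\fD_{\Phi_\lambda(\bT)^*}=\cH .
\end{equation}

Our main result is the following.

\begin{thm}\label{main}
For $\bT\in\mathcal{BC}$ the following are equivalent:
\begin{itemize}
\item[(1)] $r\bT$ has a dilation in $\fQ$ for every $r\in(0,1)$;
\item[(2)] $r\bT$ has a dilation in $\fQ$ for some $r\in(0,1)$;
\item[(3)] $\{T_n^*x:n\in\N\}$ is relatively compact for every $x\in\cH$.
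\end{itemize}
The same holds with $\fB$ in place of $\fQ$ if {\rm(3)} is replaced by
\begin{itemize}
\item[$(3')$] $T_n^*x\to0$ as $n\to\infty$ for every $x\in\cH$.
\end{itemize}
\end{thm}

\begin{cor}\label{strict}
Let $\bT\in\mathcal{DC}$ and $\limsup\|T_n\|<1$. Then $\bT$ has a dilation in $\fQ$
if and only if {\rm(3)} holds. It has a dilation to $\bM$ on some
$H^2_\cE(\D_2^\infty)$ if and only if $T_n^*\to0$ strongly.
\end{cor}

For instance, a scalar sequence $\lambda\in\D^\infty$ dilates to $\bM$ exactly when
$\lambda\in c_0$, but coextends to $\bM$ only when $\lambda\in l^2$. The next theorem
shows that the corollary reaches sequences for which \eqref{span} fails completely,
and that our hypotheses are needed.

\begin{thm}\label{examples}
\begin{itemize}
\item[(1)] Some $\bT\in\mathcal{DC}$ on a nonzero space has a dilation in $\fB$,
although $\fD_{\Phi_\lambda(\bT)^*}=\{0\}$ for every $\lambda\in\D^\infty$.
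\item[(2)] Let $0<r_n<1$ and $\limsup r_n=1$. Some $\bT\in\mathcal{DC}$ with
$\|T_n\|\le r_n$ satisfies $(3')$ and has no dilation in $\fQ$.
\item[(3)] Some commuting sequence $\bT$ of pure isometries satisfies $(3')$,
although no $r\bT$ with $0<r<1$ has a dilation in $\fQ$.
\end{itemize}
\end{thm}

Finally we determine what remains of \cite[Theorem 1.3]{DG} without double
commutativity. Write $\lambda\sim\mu$ if $\sum_n|\varphi_{\lambda_n}(\mu_n)|^2<\infty$.

\begin{thm}\label{coext}
A commuting sequence $\bT$ of contractions has a coextension in $\fQ$ if and only if
$\bT\in\mathcal{BC}$ and, for some countable set $\Lambda\subseteq\D^\infty$ of
pairwise inequivalent points,
\begin{equation}\label{identity}
\|x\|^2=\sum_{\lambda\in\Lambda}\sum_\alpha
\|D_{\Phi_\lambda(\bT)^*}\Phi_\lambda(\bT)^{*\alpha}x\|^2,\qquad x\in\cH .
\end{equation}
These conditions imply \eqref{span}. However, there is a sequence in $\mathcal{BC}$
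which has no coextension in $\fQ$ and satisfies \eqref{span}, even with $\lambda$
restricted to $\D_2^\infty$.
\end{thm}

The case $\Lambda=\{0\}$ of the equivalence is in \cite{DR}, and the general case
follows quickly from \cite{DG,DR}. The counterexample depends on Theorem \ref{main}.
We do not characterize the existence of a dilation for every $\bT\in\mathcal{DC}$
with $\limsup\|T_n\|=1$; see Remark \ref{open}.

In Section 2 we show that, under (3) or $(3')$, moments of bounded order can be
matched with those of a model. In Section 3 we use this to build an exact dilation.
Section 4 contains the proofs of Theorems \ref{examples} and \ref{coext}.

\section{Some preparations}
Throughout, $\fC$ stands for $\fQ$ or $\fB$. Both classes are closed under countable
direct sums. A sequence is \emph{$\fQ$-admissible} if it satisfies (3), and
\emph{$\fB$-admissible} if it satisfies $(3')$. Normalized arc length on $\T$ is
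denoted by $\sigma$.

\subsection{The minimal doubly commuting coextension}
We use three known facts.
\begin{itemize}
\item[(F1)] Every $\bT\in\mathcal{BC}$ has a coextension $\bV\in\mathcal{DP}$ on a
space $\cK=\bigvee_\alpha\bV^\alpha\cH$ \cite[Theorem 2.1]{DR}.
\item[(F2)] If $\bV\in\mathcal{DP}$ acts on $\cK$ and
$\cK'=\bigcap_{n\le L}\ker V_n^*$, then $\cK=H^2(\D^L)\otimes\cK'$, with
$V_n=M_{\zeta_n}\otimes I$ for $n\le L$ and $V_n=I\otimes V_n|_{\cK'}$ for $n>L$.
This is the Wold decomposition \cite{Sa}.
\item[(F3)] If $f_n:\D\to\D$ are holomorphic, then $(f_n(M_{\zeta_n}))_n$ has a
coextension in $\fQ$ \cite[Proposition 3.4 and Corollary 1.4]{DG}.
\end{itemize}
If $\bV\in\mathcal{DP}$ is any coextension of $\bT$, then
$\Delta_F(\Phi_\lambda(\bT))$ is the compression of the projection
$\prod_{n\in F}(I-\varphi_{\lambda_n}(V_n)\varphi_{\lambda_n}(V_n)^*)$. Hence
$\bT\in\mathcal{BC}$, its defect operators are well defined, and
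\begin{equation}\label{defect}
\|D_{\Phi_\lambda(\bT)^*}x\|=\|D_{\Phi_\lambda(\bV)^*}x\|,\qquad x\in\cH .
\end{equation}

\begin{lem}\label{easy}
A sequence with a dilation in $\fC$ is $\fC$-admissible. If $\bT\in\mathcal{BC}$ is
$\fC$-admissible, so is the sequence $\bV$ in {\rm(F1)}.
\end{lem}
\begin{proof}
For contractions, it is enough to test admissibility on a total set. Let
$\bW\in\fQ$, and let $y$ be a polynomial in a summand $\Phi_\lambda(\bM)$. Then
$W_n^*y=\bar\lambda_ny$ for large $n$, and for $\bW\in\fB$ we may take $\lambda=0$.
So the members of $\fC$ are admissible, and so are their compressions. For the second
assertion, note that $V_n^*\bV^\alpha x=\bV^\alpha T_n^*x$ when $x\in\cH$ and
$\alpha_n=0$.
\end{proof}

\begin{lem}\label{approx}
Let $\bV\in\mathcal{DP}$ be $\fC$-admissible, and let $\mathcal Z$ be the center of
the von Neumann algebra it generates. There are sequences $\bX^{(k)}$ of contractions
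and integers $L_k$ such that:
\begin{itemize}
\item[(a)] $X_n^{(k)}=V_n$ for $n\le L_k$, and the other terms belong to a finite
subset of $\mathcal Z$, which is $\{0\}$ if $\fC=\fB$;
\item[(b)] $\sup_n\|(V_n-X_n^{(k)})^*x\|\to0$ as $k\to\infty$, for every $x$;
\item[(c)] $\bX^{(k)}$ has a coextension in $\fC$.
\end{itemize}
\end{lem}
\begin{proof}
For $\fB$, take $\bX^{(k)}=(V_1,\dots,V_k,0,\dots)$ and use (F2).

For $\fQ$, metrize the strong topology on contractions by
$\varrho(Y,Y')=\sum_j2^{-j}\|(Y-Y')e_j\|$, where $(e_j)$ is an orthonormal basis. The
sequence $(V_n^*)$ is relatively compact, so its distance to its compact cluster set
tends to zero. Each cluster point commutes with all $V_m$ and $V_m^*$, and thus lies
in $\mathcal Z$. It is therefore a norm limit of elements of $\mathcal Z$ with finite
spectrum in $\D$. Using finitely many such elements, we obtain $\bX^{(k)}$ satisfying
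(a) and $\sup_n\varrho(V_n^*,X_n^{(k)*})\le1/k$. This gives (b).

The joint eigenspaces of these finitely many elements reduce $\bV$. On each of them,
(F2) identifies $\bX^{(k)}$ with
$(M_{\zeta_1},\dots,M_{\zeta_L},\lambda_{L+1}I,\dots)$ on $H^2_\cE(\D^L)$, where
$L=L_k$. A coextension in $\fQ$ is
$(M_{\zeta_1},\dots,M_{\zeta_L},\varphi_{\lambda_{L+1}}(M_{\zeta_{L+1}}),\dots)$.
\end{proof}

The next lemma is a special case of the dilation theory in \cite{BFP}. We give a
direct proof.

\begin{lem}\label{normal}
A normal operator $N$ with $\|N\|<1$ has a diagonalizable normal dilation whose
eigenvalues lie in $\D$.
\end{lem}
\begin{proof}
Given $\rho>0$, choose a simple function $N_1$ of $N$ with $\|N_1\|\le\|N\|$ and
$\|N-N_1\|\le\rho/3$. Let $P(w)$, $w\in\T$, be the Poisson kernel at the normal
operator $(N-N_1)/\rho$. Then $P(w)\ge\frac12$, and for $k\ge0$,
\[ N^k=\int_\T(N_1+\rho w)^kP(w)\,d\sigma(w)=\tfrac12N_1^k+\tfrac12J^*N'^kJ . \]
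Here $N'$ is multiplication by $N_1+\rho w$ on vector-valued $L^2(\T)$, and
$Jx=(2P-I)^{1/2}x$ is an isometry. The operator $N'$ is normal, with
$\|N'\|\le\|N\|+\rho$. Repeat the construction with radii whose sum is less than
$1-\|N\|$. This yields $N^k=\sum_{j\ge1}2^{-j}J_j^*N_j^kJ_j$, where the $J_j$ are
isometries and the $N_j$ are normal with finite spectra in $\D$. So
$\bigoplus_jN_j$ dilates $N$.
\end{proof}

\subsection{Multilinear forms at random points}
In this subsection $I=I_1\sqcup\dots\sqcup I_d$ is a finite set, and a vector
$z\in\mathbb C^I$ has blocks $z^1,\dots,z^d$. Let $A(z)=A(z^1,\dots,z^d)$ be a
$d$-linear form of norm at most $1$ for the supremum norms. The \emph{density} of a
random set $S\subseteq I$ is $\max_i\mathbb P(i\in S)$. No estimate below depends on
$I$.

Lemma \ref{sparse} is a qualitative multilinear version of the bound on fractional
block sensitivity due to Anshu, Ben-David and Kundu \cite{ABK}. Proposition
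\ref{unbiased} is related to the existence of influential variables for bounded
polynomials \cite{DFKO}. Lovett and Zhang \cite{LZ} linked these two subjects, and the
Aaronson--Ambainis conjecture on influences was recently proved in \cite{Tu}. Our
proofs do not use these results.

We start with a standard observation. Let $B$ be an $e$-linear map of norm at most
$1$. Suppose that for each $j$ the vectors $u_1^j,\dots,u_m^j$ lie in the unit ball
and have disjoint supports. Then
\begin{equation}\label{diag}
\Big\|\sum_sc_sB(u_s^1,\dots,u_s^e)\Big\|\le1\qquad\text{whenever }|c_s|\le1 .
\end{equation}
Indeed, the sum is the average of
$B(\sum_sc_s\theta_s^1u_s^1,\sum_s\theta_s^2u_s^2,\dots,\sum_s\theta_s^eu_s^e)$ over
all signs with $\prod_j\theta_s^j=1$ for every $s$.

\begin{lem}\label{sparse}
Let $\omega_d(\delta)$ be the supremum of $\E|A(z)|$ over all $I$ and $A$, and all
random $z$ with $\|z\|_\infty\le1$ whose support has density at most $\delta$. Then
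$\omega_d(\delta)\to0$ as $\delta\to0$.
\end{lem}
\begin{proof}
Clearly $\omega_1(\delta)\le\delta$. Let $d\ge2$, and take independent copies
$z_1,\dots,z_m$ of $z$. Let $R_s$ be the union of the supports of the $z_t$ with
$t\ne s$. It is independent of $z_s$ and has density at most $m\delta$. Obtain $u_s$
from $z_s$ by replacing the coordinates in $R_s\setminus I_d$ by zero.

Expand $A(u_s)-A(z_s)$ by multilinearity. Conditionally on $z_s$, each term is a form
of some order $1\le e<d$ and of norm at most $1$, evaluated at a vector supported in
$R_s$. Hence
\[ \E|A(u_s)-A(z_s)|\le2^d\max_{e<d}\omega_e(m\delta). \]
Put $\ell_s=A(u_s^1,\dots,u_s^{d-1},\cdot)\in l^1(I_d)$. By \eqref{diag},
$\|\sum_s\pm\ell_s\|_1\le1$ for all signs. Khintchine's inequality now gives
\[ \sum_s|A(u_s)|\le\sum_s\|\ell_s\|_1
\le\sqrt m\sum_i\Big(\sum_s|\ell_s(i)|^2\Big)^{1/2}\le\sqrt{3m}. \]
Thus $\omega_d(\delta)\le\sqrt{3/m}+2^d\max_{e<d}\omega_e(m\delta)$, and the lemma
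follows by induction.
\end{proof}

For $S,S'\subseteq I$ and $0\le j\le d$, put
\begin{align*}
F_j(z,S)&=A(1_Sz^1,\dots,1_Sz^j,z^{j+1},\dots,z^d),\\
\Omega(z,S,S')&=\sum_{j=1}^d|F_j(z,S')-F_j(z,S)| .
\end{align*}
The following is the usual logarithmic estimate for triangular truncation; compare
\cite{KP}.

\begin{lem}\label{chain}
If $\|z\|_\infty\le1$ and $S_0\subseteq\dots\subseteq S_L$ with $L\ge2$, then
\[ \sum_{l=1}^L\Omega(z,S_{l-1},S_l)\le C_d(\log L)^{d-1}. \]
\end{lem}
\begin{proof}
Change one block at a time. This writes $F_j(z,S_l)-F_j(z,S_{l-1})$ as
$\sum_{k\le j}a_{kl}$, where in $a_{kl}$ block $k$ is cut down to
$S_l\setminus S_{l-1}$, the earlier blocks to $S_l$, and blocks $k+1,\dots,j$ to
$S_{l-1}$. Let $t(i)$ be the least $l$ with $i\in S_l$, or $L+1$ if there is none.
With $K(w)=1+w+\dots+w^L$ we have
\[ 1_{S_l}(i)=\int_\T K(w)w^{t(i)}w^{-l}\,d\sigma(w),\qquad0\le l\le L. \]
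Fix $k$ and unimodular numbers $c_l$, and insert this formula in the $j-1$ truncated
blocks other than $k$. The sets $S_l\setminus S_{l-1}$ are disjoint. So the sum over
$l$, with all factors that depend on $l$, can be put into block $k$ without leaving
the unit ball. Therefore $|\sum_lc_la_{kl}|\le\|K\|_1^{j-1}$. Since
$\|K\|_1=O(\log L)$, the lemma follows.
\end{proof}

\begin{prop}\label{unbiased}
For every $d$ and $\eta>0$ there is $\eps>0$ with the following property. Let $z$ be
random with $\|z\|_\infty\le1$, and let $\mathcal F_j$ be the $\sigma$-algebra
generated by all blocks except $z^j$. If
\[ \E\big|\E[z(i)\mid\mathcal F_j]\big|\le\eps\qquad(1\le j\le d,\ i\in I_j), \]
then $|\E A(z)|\le(2d+1)\eta$.
\end{prop}
\begin{proof}
Choose $L\ge2$ with $C_d(\log L)^{d-1}<L\eta$, and $\delta_L>0$ with
$\omega_d(\delta_L)\le\eta$. For $l=L-1,\dots,0$, choose an integer $m_l$ with
$m_l^{-1/2}\le\eta\delta_{l+1}/3$ and put $\delta_l=\delta_{l+1}/(3m_l)$. Set
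$\eps=\eta\delta_0/3$.

We claim that for some $l<L$ there is a random set $S$ of density at most $\delta_l$,
jointly distributed with $z$, such that
\begin{equation}\label{stable}
\E\,\Omega(z,S,S')\le\eta
\end{equation}
for every random $S'\supseteq S$ of density at most $\delta_{l+1}$. Here $(z,S,S')$
may have any law extending that of $(z,S)$. If the claim failed, we could start from
$S_0=\emptyset$ and successively draw a violating set $S_{l+1}$ from its conditional
law given $(z,S_l)$. The resulting chain would contradict Lemma \ref{chain}.

Fix $j$, and write $m=m_l$ and $B_j=F_{j-1}-F_j$. Let $(z_s,S^{(s)})$, $1\le s\le m$,
be conditionally independent copies of $(z,S)$ given $\mathcal F_j$. The $z_s$ agree
with $z$ outside block $j$. Their mean $v=\frac1m\sum_sz_s^j$ in that block satisfies
$\E|v(i)|\le\eps+m^{-1/2}$. Therefore
\[ S'=\bigcup_sS^{(s)}\cup\{i\in I_j:|v(i)|>\eta\} \]
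has density at most $m\delta_l+(\eps+m^{-1/2})/\eta\le\delta_{l+1}$. By
\eqref{stable}, $|\E B_j(z_s,S')-\E B_j(z,S)|\le\eta$ for every $s$. On the other
hand,
\[ \frac1m\sum_sB_j(z_s,S')
=A(1_{S'}z^1,\dots,1_{S'}z^{j-1},1_{I\setminus S'}v,z^{j+1},\dots,z^d) \]
has modulus at most $\eta$. Hence $|\E B_j(z,S)|\le2\eta$. Finally,
$A(z)=\sum_jB_j(z,S)+F_d(z,S)$, and $\E|F_d(z,S)|\le\omega_d(\delta_L)\le\eta$.
\end{proof}

\subsection{Moments of doubly commuting sequences}
For a tensor $G:\N^d\to\mathbb C$, put
\[ \|G\|=\sup\Big|\sum_{\mathbf n}A(\mathbf n)G(\mathbf n)\Big|\in[0,\infty], \]
where $A$ runs over the finitely supported arrays whose $d$-linear form has norm at
most $1$. For a commuting sequence $\bX$, define a tensor of order $p+q$ by
\[ G^{p,q}(\bX;x,y)(i_1,\dots,i_p,j_1,\dots,j_q)
=\langle X_{j_1}^*\cdots X_{j_q}^*x,\,X_{i_1}^*\cdots X_{i_p}^*y\rangle . \]

\begin{lem}\label{small}
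Let $p+q\ge1$ and $\eta>0$. There is $\eps>0$ such that
$\|G^{p,q}(\mathbf R;x,y)\|\le\eta$ whenever $\mathbf R$ is a doubly commuting
sequence of contractions, $\|x\|,\|y\|\le1$, and $\|R_n^*x\|,\|R_n^*y\|\le\eps$ for
all $n$.
\end{lem}
\begin{proof}
By polarization we may assume $x=y$. After adding a summand on which $\mathbf R=0$,
we may also assume $\|x\|=1$.

Split $\sum A(\mathbf n)G(\mathbf n)$ according to which indices coincide. By
\eqref{diag}, identifying a group of indices of $A$ does not increase its norm. By
double commutativity, each part has the form
\[ \sum_{n_1,\dots,n_e\text{ distinct}}A'(n_1,\dots,n_e)
\langle Y^1_{n_1}\cdots Y^e_{n_e}x,x\rangle,\qquad Y_n^b=R_n^{k_b}R_n^{*l_b}, \]
where $\|A'\|\le1$ and $k_b+l_b\ge1$. Color the finitely many indices involved
independently and uniformly with $e$ colors. The last sum is $e^e$ times the expected
sum over the product $I_1\times\dots\times I_e$ of the color classes. Fix a coloring,
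and split each factor into real and imaginary parts. It remains to estimate
\[ \sum_{I_1\times\dots\times I_e}A'(n_1,\dots,n_e)
\langle H_{n_1}\cdots H_{n_e}x,x\rangle, \]
where $H_n$ is the real or imaginary part of $Y_n^b$ for $n\in I_b$.

The $H_n$ are commuting self-adjoint contractions. So this sum is $\E A'(z)$, where
the law of $z$ is their joint spectral measure at $x$. Let $n\in I_b$, and let $Z$ be
a Borel function, bounded by $1$, of the $H_i$ with $i\notin I_b$. Then $Z$ commutes
with $R_n$ and $R_n^*$, so
\[ |\langle Y_n^bZx,x\rangle|=|\langle ZR_n^{*l_b}x,R_n^{*k_b}x\rangle|\le\eps . \]
The same bound holds for the adjoint of $Y_n^b$. Hence
$\E|\E[z(n)\mid\mathcal F_b]|\le\eps$, and Proposition \ref{unbiased} applies. The
constants lost in the reductions depend only on $p+q$.
\end{proof}

Write $\mu_{\bX,x}(\alpha,\beta)=\langle\bX^{*\beta}x,\bX^{*\alpha}x\rangle$. These
moments are unchanged under coextension, and they add under direct sums.

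\begin{prop}\label{match}
Let $\bV\in\mathcal{DP}$ on $\cK$ be $\fC$-admissible, and let $x\in\cK$, $D\in\N$ and
$\eps>0$. There are $\bW\in\fC$ and vectors $y,y'$ with $\|y\|\le\eps$ such that
\[ \mu_{\bV,x}(\alpha,\beta)+\mu_{\bW,y}(\alpha,\beta)=\mu_{\bW,y'}(\alpha,\beta),
\qquad|\alpha|+|\beta|\le D. \]
\end{prop}
\begin{proof}
Take $\bX^{(k)}$ from Lemma \ref{approx}. We first show that
\begin{equation}\label{conv}
\|G^{p,q}(\bX^{(k)};u,v)-G^{p,q}(\bV;u,v)\|\to0\qquad(u,v\in\cK).
\end{equation}
We use induction on $p+q$, the case $p+q=0$ being trivial. Let $\eta>0$. Put
$\mathbf N=\bX^{(m)}$, and let $\bX$ be either $\bV$ or some $\bX^{(k)}$ with
$k\ge m$. By (a), $\frac12(\bX-\mathbf N)$ is a doubly commuting sequence of
contractions. By (b) and Lemma \ref{small}, we can fix $m$ so that
$\|G^{p,q}(\bX-\mathbf N;u,v)\|\le\eta$ for all these $\bX$.

All the operators $X_i,N_j$ commute, and $\mathbf N$ takes finitely many values. So
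$G^{p,q}(\bX-\mathbf N;u,v)-G^{p,q}(\bX;u,v)$ expands into finitely many terms. Each
is a tensor product of indicator functions and a tensor $G^{p',q'}(\bX;u',v')$ of
lower order. Neither the indicators nor $u',v'$ depend on $\bX$, and tensoring with an
indicator does not increase the norm. By the induction hypothesis, the upper limit in
\eqref{conv} is at most $2\eta$. This proves \eqref{conv}.

Call $G$ a \emph{step tensor} if it is constant on the products of cells of some
finite partition of $\N$. Choose a point in each cell and apply finite-dimensional
duality. This writes a step tensor as a finite sum
$\sum_lc_l\,u_l^1\otimes\dots\otimes u_l^d$, with $\|u_l^j\|_\infty\le1$ and
$\sum|c_l|\le\|G\|$. If $G$ is finitely supported, the $u_l^j$ can be taken finitely
supported.

Each $G^{p,q}(\bX^{(k)};x,x)$ is a step tensor, finitely supported if $\fC=\fB$. By
\eqref{conv}, we can telescope along a rapidly convergent subsequence. Thus, for
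$1\le p+q\le D$, the difference $G^{p,q}(\bV;x,x)-G^{p,q}(\bX^{(k)};x,x)$ is a series
of such elementary tensors, with $\sum|c_l|\to0$ as $k\to\infty$. The difference is
symmetric in its first $p$ indices and in its last $q$ indices, so we may symmetrize
each term in the same way.

Consider one term $u_1\otimes\dots\otimes u_p\otimes v_1\otimes\dots\otimes v_q$, and
put $\lambda=\sum_as_au_a+\sum_bt_b\bar v_b$. For $p'+q'\le D$, the tensor
$\lambda^{\otimes p'}\otimes\bar\lambda^{\otimes q'}$ is a polynomial of degree at
most $D$ in $s,t,\bar s,\bar t$. Its coefficient at
$s_1\cdots s_p\bar t_1\cdots\bar t_q$ is $p!\,q!$ times the symmetrized term if
$(p',q')=(p,q)$, and is zero otherwise. On polynomials of degree at most $D$, this
coefficient is a fixed finite linear combination of values at points with
$\sum|s_a|+\sum|t_b|\le\frac12$. Consequently, for large $k$,
\[ \mu_{\bV,x}(\alpha,\beta)-\mu_{\bX^{(k)},x}(\alpha,\beta)
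=\sum_lb_l\,(\lambda^{(l)})^\alpha\,(\overline{\lambda^{(l)}})^\beta,
\qquad|\alpha|+|\beta|\le D, \]
where $\sum|b_l|\le\eps^2$ and $\lambda^{(l)}\in\D^\infty$. These points are finitely
supported if $\fC=\fB$. The left side is Hermitian in $(\alpha,\beta)$, so we may
replace $b_l$ by its real part.

The numbers $\lambda^\alpha\bar\lambda^\beta$ are the moments of $\Phi_\lambda(\bM)$
at the constant $1$. For finitely supported $\lambda$, they are also the moments of
$\bM$ at the normalized reproducing kernel. By (c), $\mu_{\bX^{(k)},x}$ also comes
from a member of $\fC$. Let $\bW$ be the direct sum of all these models. The terms
with $b_l<0$ give $y$, and the remaining terms together with $\mu_{\bX^{(k)},x}$ give
$y'$.
\end{proof}

\section{Dilation theory}
In this section we prove Theorem \ref{main} and Corollary \ref{strict}. Step I below
adapts Berg's gradual exchange technique \cite{Be}. The use of cut-offs with summable
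errors in Step II is modeled on Arveson's proof of Voiculescu's theorem \cite{Ar}.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Clearly (1) implies (2), and (2) implies admissibility by Lemma \ref{easy}. By (F1)
and the same lemma, it remains to prove the following: if $\bV\in\mathcal{DP}$ on
$\cK$ is $\fC$-admissible and $0<r<1$, then $r\bV$ has a dilation in $\fC$.

Let $d\ge1$, and let $E=(E_\alpha)$ be a family of operators on $\cK$. Define $|E|_d$
to be the infimum of $\|Y\|\,\|Z\|$ over all factorizations
\[ E_\alpha=Y^*\bW^\alpha Z\quad(|\alpha|=d),\qquad\bW\in\fC. \]
Define $|E|_d'$ in the same way with $\bV^{(\infty)}\oplus\bW$ in place of $\bW$,
where $\bV^{(\infty)}$ is the sum of countably many copies of $\bV$. Both quantities
dominate $\|E_\alpha\|$ for $|\alpha|=d$. Both are countably subadditive: normalize
$\|Y\|=\|Z\|$ in each term and take direct sums.

\medskip
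\textit{Step I. Given $x\in\cK$, $d_0\in\N$ and $\eps>0$, there are $\bW'\in\fC$ on
$\cL'$ and an isometry $(A,B):\cK\to\cK\oplus\cL'$ such that $\|Ax\|\le\eps$ and}
\[ |\bV^\alpha-A^*\bV^\alpha A-B^*\bW'^\alpha B|_d'\le\eps,\qquad1\le d\le d_0. \]

Choose $D\ge d_0$ so that $\tau=\pi/(2D)$ satisfies $d_0^3\tau^2\le\eps$. Apply
Proposition \ref{match} with $3D$ in place of $D$, obtaining $\bW$ on $\cL$ and
vectors $y,y'$. Put $\widetilde\bV=\bV\oplus\bW$ and $\tilde x=x\oplus y$. Let
$\mathcal N_j$ be the closed span of the images of $\tilde x$ under words of length
at most $j$ in the $\widetilde V_n$ and their adjoints.

A word of length at most $3D$ in doubly commuting isometries and their adjoints
reduces to $\bV^\alpha\bV^{*\beta}$ with $|\alpha|+|\beta|\le3D$. The exponents do not
depend on the sequence. Since the moments match, sending each word applied to
$\tilde x$ to the same word in $\bW$ applied to $y'$ defines an isometry
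$\Pi:\mathcal N_D\to\cL$, and
\begin{equation}\label{Pi}
\Pi^*\bW^\alpha\Pi=P_{\mathcal N_D}\widetilde\bV^\alpha|_{\mathcal N_D},
\qquad|\alpha|\le D.
\end{equation}
Put
\[ h=\sum_{j=0}^{D-1}(I-P_{\mathcal N_j}),\qquad C=\cos\tau h,\qquad S=\sin\tau h. \]
Then $S\tilde x=0$, and the range of $C$ lies in $\mathcal N_{D-1}$. Let $(A,B)$ be
the isometry
\[ z\mapsto S(z\oplus0)\oplus\Pi C(z\oplus0)\in\cK\oplus(\cL\oplus\cL), \]
and let $\bW'=\bW\oplus\bW$. We have
$\|Ax\|\le\|S(x\oplus0)\|=\|S(0\oplus y)\|\le\eps$.

Let $|\alpha|=d\le d_0$, and put $X=\widetilde\bV^\alpha$ and
$X(t)=e^{ith}Xe^{-ith}$. Both $X$ and $X^*$ map $\mathcal N_j$ into
$\mathcal N_{j+d}$. So $X$ connects two eigenspaces of $h$ only if their eigenvalues
differ by at most $d$, and $X(t)$ is a trigonometric polynomial of degree at most $d$.
By \eqref{Pi}, the error in question is the compression to $\cK$ of
\[ X-SXS-CXC=X(0)-\frac{X(\tau)+X(-\tau)}2=\frac1{2\pi}\int_0^{2\pi}g(t)X(t)\,dt, \]
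where $g(t)=\sum_{|k|\le d}(1-\cos k\tau)e^{-ikt}$. Note that
$|g|\le d^3\tau^2\le\eps$. This factors the error through
$I\otimes\widetilde\bV$ on $L^2(\T)\otimes(\cK\oplus\cL)$, with
$(Yz)(t)=e^{-ith}(z\oplus0)$ and $Z=gY$. Step I follows.

\medskip
\textit{Step II. Given $d_0$ and $\eps>0$, there are $\bW\in\fC$ and an isometry $J$
such that $|\bV^\alpha-J^*\bW^\alpha J|_d'\le\eps$ for $1\le d\le d_0$.}
\medskip

Let $(x_k)$ be a dense sequence in $\cK$ in which every term is repeated infinitely
often. Put $K_0=I$. Apply Step I to $K_{k-1}x_k$ and $2^{-k}\eps$, obtaining
$A_k,B_k,\bW_k$ and an error family $E^{(k)}$. Put $K_k=A_kK_{k-1}$. The norms
$\|K_kz\|$ decrease in $k$, and $\|K_kx_k\|\to0$. Hence $K_k\to0$ strongly. Repeated
substitution gives
\[ \bV^\alpha=K_k^*\bV^\alpha K_k+
\sum_{l\le k}K_{l-1}^*\big(B_l^*\bW_l^\alpha B_l+E_\alpha^{(l)}\big)K_{l-1}. \]
There is no error for $\alpha=0$, so $Jz=(B_lK_{l-1}z)_l$ is an isometry. Take
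$\bW=\bigoplus_l\bW_l$, let $k\to\infty$, and use countable subadditivity.

\medskip
\textit{Step III. For every family $E$ and every $d\ge1$, we have
$|E|_d\le2|E|_d'$.}
\medskip

By Step II, $\bV^\alpha=J^*\bW_0^\alpha J+R_\alpha$ for $|\alpha|=d$, with
$\bW_0\in\fC$ and $|R|_d'<\frac12$. Suppose $|E|_d'<t$. Substitute this expression
for every copy of $\bV^\alpha$ in a factorization of $E$ with $\|Y\|\,\|Z\|<t$. We
get $E=E'+E''$ with $|E'|_d<t$ and $|E''|_d'<t/2$. Repeat with $E''$. The remainders
tend to zero in operator norm, so $|E|_d\le2t$.

\medskip
\textit{Step IV. Let $U$ be multiplication by $w$ on $L^2(\T)$. For every
$r\in(0,1)$, there is $\widehat\bW\in\fC$ such that
$U\otimes\widehat\bW=(U\otimes\widehat W_n)_n$ is a dilation of $r\bV$.}
\medskip

The Poisson kernel $P_r$ is bounded below by $c=(1-r)/(1+r)$. Take $J$ and $\bW$ from
Step II, and put $E_\alpha=\bV^\alpha-J^*\bW^\alpha J$. By Step III,
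$|E|_d\le2\eps$ for $d\le d_0$, and $|E|_d\le|\bV^\alpha|_d+1\le3$ for all $d$. So we
can choose $d_0$ and $\eps$ with $\sum_{d\ge1}r^d|E|_d<c/2$. Then there are
$\bW_d\in\fC$ and operators $Y_d,Z_d$ such that
\[ r^dE_\alpha=Y_d^*\bW_d^\alpha Z_d\quad(|\alpha|=d),\qquad
\sum_{d\ge1}(\|Y_d\|^2+\|Z_d\|^2)\le c. \]
Put $Q=(cI-\sum_d(Y_d^*Y_d+Z_d^*Z_d))^{1/2}$ and
$\widehat\bW=\bW\oplus\bW\oplus\bigoplus_d\bW_d$. Define
\[ (\Gamma z)(w)=(P_r(w)-c)^{1/2}Jz\ \oplus\ JQz\ \oplus\
\bigoplus_{d\ge1}(w^dY_dz+Z_dz). \]
Integration in $w$ gives
$\Gamma^*\Gamma=(1-c)I+Q^2+\sum_d(Y_d^*Y_d+Z_d^*Z_d)=I$. For $|\alpha|=d\ge1$, the
integrand acquires the factor $w^d$, and we obtain
\[ \Gamma^*(U\otimes\widehat\bW)^\alpha\Gamma
=r^dJ^*\bW^\alpha J+Y_d^*\bW_d^\alpha Z_d=r^d\bV^\alpha . \]

\medskip
\textit{Step V. We remove the factor $U$.}
\medskip

Let $\fC=\fB$. The unitary
$f\otimes\zeta^\alpha e\mapsto U^{|\alpha|}f\otimes\zeta^\alpha e$ intertwines
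$I\otimes\bM$ and $U\otimes\bM$. So $U\otimes\widehat\bW\in\fB$.

Let $\fC=\fQ$. By Step IV for $\sqrt r$, the sequence $r\bV$ dilates to some
$(\sqrt r\,U)\otimes\widehat\bW$. By Lemma \ref{normal}, this dilates to
$\bigoplus_kw_k\widehat\bW$ with $w_k\in\D$. By (F3), each $w_k\Phi_\lambda(\bM)$ has
a coextension in $\fQ$. This finishes the proof. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{strict}.}
Necessity is Lemma \ref{easy}. Conversely, let $\bT$ be $\fC$-admissible. Choose $L$
and $r<1$ with $\|T_n\|<r$ for $n>L$. The sequence
$(T_1,\dots,T_L,T_{L+1}/r,T_{L+2}/r,\dots)$ is admissible and lies in $\mathcal{DC}$.
Apply (F1), Lemma \ref{easy} and (F2) to it. This shows that $\bT$ has a coextension
\[ (M_{\zeta_1}\otimes I,\dots,M_{\zeta_L}\otimes I,\
I\otimes rV_{L+1}',\ I\otimes rV_{L+2}',\dots) \]
with $\bV'\in\mathcal{DP}$ admissible. By Theorem \ref{main}, we can replace $r\bV'$
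by a dilation in $\fC$. The resulting sequence belongs to $\fC$. \qed

\section{Examples and quotient modules}
\noindent\textbf{Proof of Theorem \ref{examples}.}
Let $F_1,F_2,\dots$ be disjoint subsets of $\N$ with $|F_k|=k$. For each $k$,
partition $[0,1)$ into intervals $I_n$, $n\in F_k$, of length $1/k$. Put
$I_n=\emptyset$ for the remaining $n$. Given $r_n\in(0,1)$, let $T_n$ be
multiplication by $r_nw1_{I_n}(t)$ on $L^2([0,1)\times\T)$. Then
$\bT\in\mathcal{DC}$, and $T_n^*\to0$ strongly.

(1) Take $r_n=\frac12$. By Corollary \ref{strict}, $\bT$ has a dilation in $\fB$. The
operator $D_{\Phi_\lambda(\bT)^*}^2$ is multiplication by
\[ \prod_n\big(1-|\varphi_{\lambda_n}(\tfrac12w1_{I_n}(t))|^2\big). \]
If this product is nonzero at $(t,w)$, then $\lambda_n-\frac12w1_{I_n}(t)\to0$. Since
$t\in I_n$ infinitely often, $w/2$ is the only nonzero cluster point of $\lambda$.
This determines $w$, so the product vanishes almost everywhere.

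(2) Choose the sets $F_k$ so that $1-r_n^2\le k^{-2}$ for $n\in F_k$. Suppose that
$\bW\in\fQ$ dilates $\bT$, and let $y$ be a polynomial in a summand
$\Phi_\lambda(\bM)$. For large $n$, $y$ is orthogonal to the range of the isometry
$\varphi_{\lambda_n}(W_n)$. For $n\in F_k$, put
$x_n=\overline{\varphi_{\lambda_n}(r_nw)}\,1_{I_n}(t)$. Then
\[ \langle\varphi_{\lambda_n}(W_n)x_n,1_{I_n}\rangle
=\langle\varphi_{\lambda_n}(T_n)x_n,1_{I_n}\rangle=\|x_n\|^2, \]
and therefore
\[ \|\varphi_{\lambda_n}(W_n)x_n-1_{I_n}\|^2=\frac1k-\|x_n\|^2
=\frac{(1-|\lambda_n|^2)(1-r_n^2)}{k(1-r_n^2|\lambda_n|^2)}\le k^{-3}. \]
It follows that $\|1-\sum_{n\in F_k}\varphi_{\lambda_n}(W_n)x_n\|\le k^{-1/2}$. So the
function $1$ is orthogonal to $y$. This is impossible, because such vectors $y$ form
a total set.

(3) Now let the $F_k$ partition $\N$, and put $T_n=M_{\zeta_k}$ on $H^2(\D_2^\infty)$
for $n\in F_k$. Then $(3')$ holds. Put $f_k=\frac1k\sum_{n\in F_k}\zeta_n$. Let
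$\bW\in\fQ$, and let $y$ be a polynomial in a summand $\Phi_\lambda(\bM)$. For large
$n$, the vectors $(W_n-\lambda_n)y$ are pairwise orthogonal, with norms at most
$\|y\|$. Thus $f_k(\bW)y-f_k(\lambda)y\to0$. Hence $\{f_k(\bW)x:k\in\N\}$ is
relatively compact for every $x$, and this property passes to any sequence dilated by
$\bW$. It fails for $r\bT$, since $f_k(r\bT)1=r\zeta_k$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{coext}.}
Let $\bV\in\mathcal{DP}$ be any coextension of $\bT$, and put
\[ \cK_\lambda=\bigoplus_\alpha\Phi_\lambda(\bV)^\alpha\fD_{\Phi_\lambda(\bV)^*}. \]
By \cite[Corollary 3.1]{DG}, these spaces reduce $\bV$, coincide for equivalent
points, and are orthogonal for inequivalent points. Moreover,
$\bV|_{\cK_\lambda}\cong\Phi_\lambda(\bM)$, and $\cK_\lambda$ is spanned by the
spaces $\fD_{\Phi_\mu(\bV)^*}$ with $\mu\sim\lambda$. By \eqref{defect},
\begin{equation}\label{mass}
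\|P_{\cK_\lambda}x\|^2
=\sum_\alpha\|D_{\Phi_\lambda(\bT)^*}\Phi_\lambda(\bT)^{*\alpha}x\|^2,\qquad x\in\cH.
\end{equation}
So \eqref{identity} means that $\cH\subseteq\bigoplus_{\lambda\in\Lambda}\cK_\lambda$.
This holds for a suitable $\Lambda$ if $\bV\in\fQ$. Conversely, if it holds for the
sequence $\bV$ in (F1), then the restriction of $\bV$ to that sum is a coextension in
$\fQ$. In this situation, a vector of $\cH$ orthogonal to all
$\fD_{\Phi_\lambda(\bT)^*}$ is orthogonal to all $\cK_\lambda$ by \eqref{defect}, and
so is zero. This proves \eqref{span}.

For the counterexample, take $\bT$ from Theorem \ref{examples}(1), and take $\bV$ on
$\cK$ from (F1). Regard $\cH$ also as a subspace of $H^2_\cE(\D_2^\infty)$ by means of
the dilation in $\fB$. Let $\mathcal Q=\bigvee_\alpha\bM^{*\alpha}\cH$ be the quotient
module it generates, and put $X=P_\cH|_{\mathcal Q}$. Testing on the vectors
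$\bM^{*\alpha}x$ shows that $XM_{\zeta_n}^*=T_n^*X$ on $\mathcal Q$. Hence the graph
\[ \mathcal G=\{f\oplus Xf:f\in\mathcal Q\}\subseteq H^2_\cE(\D_2^\infty)\oplus\cK \]
is co-invariant for $\bM\oplus\bV$. The compression $\mathbf S$ of $\bM\oplus\bV$ to
$\mathcal G$ therefore lies in $\mathcal{BC}$.

All the defect operators of $\bT$ vanish, so \eqref{defect} gives
\[ \|D_{\Phi_\lambda(\mathbf S)^*}(f\oplus Xf)\|=\|D_{\Phi_\lambda(\bM)^*}f\|. \]
For $\lambda\in\D_2^\infty$, the right side is a positive multiple of
$\|f(\lambda)\|$. So the defect spaces at these points span $\mathcal G$. On the other
hand, by \eqref{mass}, the right side of \eqref{identity} for $\mathbf S$ at
$f\oplus Xf$ is at most $\|f\|^2$. For $0\ne f\in\cH$ the left side is $2\|f\|^2$.
Thus $\mathbf S$ has no coextension in $\fQ$. \qed

\begin{rem}\label{open}
Without any norm restriction, a dilation to $\bM$ forces the following condition. For
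all $x\in\cH$ and $\eps>0$ there is $x_0\in\cH$ with $\|x-x_0\|\le\eps$ such that,
for all large $n$,
\[ |\langle T_ny,x_0\rangle|\le\eps\|(I-T_n^*T_n)^{1/2}y\|,\qquad y\in\cH. \]
To see this, take a polynomial $p$ with $\|x-p\|\le\eps$, and put $x_0=P_\cH p$. For
large $n$ we have
$\langle T_ny,x_0\rangle=\langle(T_n-M_{\zeta_n})y,p-x\rangle$, and
$\|(T_n-M_{\zeta_n})y\|^2=\|y\|^2-\|T_ny\|^2$.

The condition implies $(3')$. So it is sufficient for $\bT\in\mathcal{DC}$ with
$\limsup\|T_n\|<1$, by Corollary \ref{strict}. It is also sufficient for
$\bT\in\mathcal{DP}$, by (F2). We do not know whether it is sufficient for every
$\bT\in\mathcal{DC}$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ABK} A. Anshu, S. Ben-David and S. Kundu, \emph{On query-to-communication
lifting for adversary bounds}, arXiv:2012.03415.
\bibitem{Ar} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J.
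\textbf{44} (1977), 329--355.
\bibitem{BFP} H. Bercovici, C. Foias and C. Pearcy, \emph{Dual algebras with
applications to invariant subspaces and dilation theory}, CBMS Regional Conf. Ser.
Math. 56, Amer. Math. Soc., 1985.
\bibitem{Be} I. D. Berg, \emph{On approximation of normal operators by weighted
shifts}, Michigan Math. J. \textbf{21} (1974), 377--383.
\bibitem{BNS} T. Bhattacharyya, E. K. Narayanan and J. Sarkar, \emph{Analytic model of
doubly commuting contractions}, arXiv:1310.0950.
\bibitem{CG} B. J. Cole and T. W. Gamelin, \emph{Representing measures and Hardy
spaces for the infinite polydisk algebra}, Proc. London Math. Soc. (3) \textbf{53}
(1986), 112--142.
\bibitem{DG} H. Dan and K. Guo, \emph{Dilation theory and analytic model theory for
doubly commuting sequences of $C_{.0}$-contractions}, arXiv:1907.05815.
\bibitem{DR} B. K. Das and S. Rastogi, \emph{Isometric dilations and Beurling quotient
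modules}, arXiv:2610.18222.
\bibitem{DFKO} I. Dinur, E. Friedgut, G. Kindler and R. O'Donnell, \emph{On the
Fourier tails of bounded functions over the discrete cube}, Israel J. Math.
\textbf{160} (2007), 389--412.
\bibitem{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{The main triangle projection
in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.
\bibitem{LZ} S. Lovett and J. Zhang, \emph{Fractional certificates for bounded
functions}, Proceedings of ITCS 2023.
\bibitem{Sa} J. Sarkar, \emph{Wold decomposition for doubly commuting isometries},
arXiv:1304.7454.
\bibitem{SNFBK} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic
analysis of operators on Hilbert space}, 2nd ed., Springer, 2010.
\bibitem{Tu} D. Turturean, \emph{A proof of the Aaronson--Ambainis conjecture},
arXiv:2611.09773.
\end{thebibliography}

\end{document}
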